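\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bigO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Multiplicative statistics of the Bessel point process and uniqueness for the coupled Painlev\'e V system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the expectation of $\prod_i(1-\sigma(\zeta_i/x))$ over the Bessel point process of order $\alpha>-1$. For step functions $\sigma$, Charlier and Doeraene expressed it through a solution of a system of $k$ coupled Painlev\'e V equations, whose uniqueness they left open. We prove a Tracy-Widom type formula for every complex measurable $\sigma$ such that $\sum_i|\sigma(\zeta_i)|$ has finite mean. It involves a first order form of the system, and we show that this form has exactly one solution with Bessel boundary conditions. For real $\sigma$, the solution is global if and only if $\sigma\le1$. We also settle the uniqueness question for the original system with $k\ge2$. The leading behaviour at $0$ determines the solution for $\alpha>0$, and for $\alpha=0$ except in one degenerate case. It never does for $\alpha<0$, where we give a finer condition which restores uniqueness.
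\end{abstract}

\section{Introduction}

The smallest eigenvalues of many large positive definite random matrices are described by the Bessel point process. This is the determinantal process on $\R^+=(0,\infty)$ with kernel
\begin{equation}\label{kernel}
K_\alpha^{\rm Be}(x,y)=\frac14\int_0^1J_\alpha(\sqrt{xs})J_\alpha(\sqrt{ys})\,ds,\qquad\alpha>-1.
\end{equation}
We write $\zeta_1<\zeta_2<\dots$ for its particles. The density $K_\alpha^{\rm Be}(\lambda,\lambda)$ lies between two positive multiples of $\omega(\lambda)=\lambda^\alpha(1+\lambda)^{-\alpha-1/2}$. We call a measurable function $\sigma:\R^+\to\C$ \emph{admissible} if
\begin{equation}\label{adm}
\int_0^\infty|\sigma(\lambda)|\,\omega(\lambda)\,d\lambda<\infty,
\end{equation}
that is, if $\sum_i|\sigma(\zeta_i)|$ has finite mean. Our object of study is
\begin{equation}
F_\alpha(x)=\E_\alpha\prod_{i\ge1}\big(1-\sigma(\zeta_i/x)\big),\qquad x>0.
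\end{equation}
A function which is admissible for $\alpha$ is admissible for $\alpha+1$, so $F_{\alpha+1}$ is defined as well. Throughout, $\theta=\xi\partial_\xi$.

\subsection*{Known Tracy-Widom type formulas}

Let $0=r_0<r_1<\dots<r_k$, let $s_{k+1}=1$, and suppose that
\begin{equation}\label{step}
\sigma=\sum_{j=1}^k(1-s_j)\chi_{(r_{j-1},r_j)},\qquad m_j:=s_{j+1}-s_j\ne0.
\end{equation}
Then $F_\alpha$ is the joint generating function of the numbers of particles in the intervals $(r_{j-1}x,r_jx)$. For $\vec s\in[0,1]^k$, Charlier and Doeraene \cite[Theorem 1.1]{CD} extended the case $k=1$ of Tracy and Widom \cite{TW} by showing that
\begin{equation}\label{CDformula}
F_\alpha(x)=\exp\Big(-\frac14\int_0^x\log\Big(\frac x\xi\Big)\sum_{j=1}^kr_jq_j^2(\xi)\,d\xi\Big).
\end{equation}
Here $\vec q=(q_1,\dots,q_k)$ solves a system of coupled Painlev\'e V equations, which can be written as
\begin{equation}\label{PV}
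B^2\Big(\theta^2q_j+\frac{r_j\xi}4q_j\Big)=\frac{q_j}4\big(\alpha^2+2B\theta^2B-(\theta B)^2\big),\qquad B=1-\sum_{\ell=1}^kq_\ell^2,
\end{equation}
and it satisfies
\begin{equation}\label{PVbc}
q_j(\xi)\sim\sqrt{m_j}\,J_\alpha(\sqrt{r_j\xi})\qquad\mbox{as }\xi\to0.
\end{equation}
Their $q_j$ are constructed from a Riemann-Hilbert problem. Whether the differential equations and boundary conditions determine them is left open in \cite[Remark 1.3]{CD}.

Ruzza \cite{Ruzza} extended \eqref{CDformula} to real functions $\sigma$ which are the sum of a smooth function and a step function, have bounded variation, and decay faster than every power. The system \eqref{PV} then becomes a nonlocal equation. Molag, Silva and Zhang \cite{MSZ} obtained a related nonlocal equation for a family of Fermi-type weights. These works construct a solution. The uniqueness statement in \cite[Section 1.1.1]{Ruzza} concerns the underlying linear equation, with the potential regarded as known and $\alpha\ge0$. We are not aware of an earlier uniqueness theorem for the coupled or nonlocal nonlinear problem. Large $x$ asymptotics, which we do not consider here, can be found in \cite{Charlier,BCL}.

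\subsection*{Tracy-Widom type formula for all admissible $\sigma$}

We look for functions $q(\xi,\lambda)$, $p(\xi,\lambda)$ and $v(\xi)$ such that
\begin{align}
&2\theta q=(\alpha+v)q-\sqrt{\lambda\xi}\,p,\qquad 2\theta p=-(\alpha+1+v)p+\sqrt{\lambda\xi}\,q,\label{sys}\\
&q\sim J_\alpha(\sqrt{\lambda\xi}),\qquad p\sim J_{\alpha+1}(\sqrt{\lambda\xi})\qquad\mbox{as }\xi\to0,\label{bc}\\
&v(\xi)=\int_0^\infty\sigma(\lambda)\,\partial_\lambda\big(\sqrt{\lambda\xi}\,q\,p\big)\,d\lambda.\label{closure}
\end{align}
By a \emph{solution on $(0,X)$} we mean a triple for which $v$ is continuous, $v(\xi)/\xi$ is integrable at $0$, and \eqref{sys}--\eqref{closure} hold for all $\lambda>0$ and $0<\xi<X$. No regularity in $\lambda$ is assumed. By Lemma \ref{linear}, the other conditions force $q$ and $p$ to be analytic in $\lambda$ and the integral \eqref{closure} to converge absolutely.

Fix a function $\eta\in C^1([0,\infty))$ with compact support which equals $1$ near $0$, and let
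\begin{equation}
\mathcal I[H]=\lim_{n\to\infty}\int_0^\infty\sigma(\lambda)\,\partial_\lambda\big(\eta(\lambda/n)H(\lambda)\big)\,d\lambda.
\end{equation}
This is the pairing of $H$ with the distribution $-\sigma'$.

\begin{theorem}\label{main}
Let $\alpha>-1$, let $\sigma$ be admissible, and let $x_*\in(0,\infty]$ be the smallest positive zero of $F_\alpha F_{\alpha+1}$, with $x_*=\infty$ if there is none.
\begin{itemize}
\item[1.] The problem \eqref{sys}--\eqref{closure} has exactly one solution on $(0,X)$ if $X\le x_*$, and none if $X>x_*$.
\item[2.] For $0<x<x_*$, the limit defining $\mathcal I$ below exists for every choice of $\eta$, and
\begin{equation}\label{TWgen}
F_\alpha(x)=\exp\Big(-\frac14\,\mathcal I\Big[\lambda\int_0^x\log\Big(\frac x\xi\Big)q^2(\xi,\lambda)\,d\xi\Big]\Big),\qquad
\frac{F_{\alpha+1}(x)}{F_\alpha(x)}=\exp\int_0^x\frac{v(\xi)}{2\xi}\,d\xi.
\end{equation}
\item[3.] If $\sigma$ is real, then $x_*=\infty$ if and only if $\sigma\le1$ almost everywhere.
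\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{adm} is sharp. If $0\le\sigma\le1$ is not admissible, then truncating $\sigma$ and using $\det(1-\K)\le e^{-{\rm Tr}\,\K}$ for $0\le\K\le1$ gives $F_\alpha\equiv0$.
\end{remark}

\begin{remark}
The link between Fredholm determinants and inverse spectral problems was exploited by Dyson \cite{Dyson}. For $\alpha=-\frac12$, \eqref{sys} is a Krein system in Dirac form, see \cite{Denisov}. In that case, and for even Schwartz weights, \eqref{sys} and \eqref{closure} are up to normalization the real form of the equation found by Claeys and Tarricone \cite{CT} for the sine process. Our resolvent computations follow the pattern of \cite{IIKS,TW}. The reason for treating the orders $\alpha$ and $\alpha+1$ together is that \eqref{closure} then becomes a Volterra-type equation for $v$, under the sole assumption \eqref{adm}.
\end{remark}

When $-\sigma'$ is a measure, Theorem \ref{main} takes the form found in \cite{CD,Ruzza}.

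\begin{corollary}\label{cor}
Let $\sigma(\lambda)=m((\lambda,\infty))$, where $m$ is a complex Radon measure on $\R^+$ with $\int\lambda\omega(\lambda)\,d|m|<\infty$. Then $\sigma$ is admissible, $v=\int\sqrt{\lambda\xi}\,qp\,dm$, and for $x<x_*$ we have the absolutely convergent formula
\begin{equation}\label{TWm}
F_\alpha(x)=\exp\Big(-\frac14\int_0^x\log\Big(\frac x\xi\Big)\int\lambda\,q^2(\xi,\lambda)\,dm(\lambda)\,d\xi\Big).
\end{equation}
If moreover $\int_{(0,1)}\lambda^\alpha d|m|<\infty$, then
\begin{equation}\label{nonlocal}
B^2\Big(\theta^2q+\frac{\lambda\xi}4q\Big)=\frac q4\big(\alpha^2+2B\theta^2B-(\theta B)^2\big),\qquad B=1-\int q^2\,dm.
\end{equation}
For $\alpha>0$, $q$ is the only solution of \eqref{nonlocal} near $\xi=0$ which satisfies $q\sim J_\alpha(\sqrt{\lambda\xi})$ and
\begin{equation}\label{envelope}
|\theta^jq|^2\le C(1+\lambda\xi)^j\,\omega(\lambda\xi),\qquad j=0,1,2.
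\end{equation}
\end{corollary}

For monotone $\sigma$, the first condition on $m$ is equivalent to admissibility.

\subsection*{Uniqueness for the system of $k$ coupled equations}

For \eqref{step} we have $m=\sum_jm_j\delta_{r_j}$. By Corollary \ref{cor}, the functions $q_j^\star=\sqrt{m_j}\,q(\cdot,r_j)$ satisfy \eqref{CDformula}--\eqref{PVbc} on $(0,x_*)$, for any complex $\vec s$. Solutions of \eqref{PV} are understood to be complex valued and of class $C^2$.

\begin{theorem}\label{second}
Let $\sigma$ be as in \eqref{step}, with $\vec s\in\C^k$, and let $0<X\le x_*$.
\begin{itemize}
\item[1.] If $\alpha>0$, or if $\alpha=0$ and $s_1\ne0$, then $\vec q^{\,\star}$ is the only solution of \eqref{PV}, \eqref{PVbc} on $(0,X)$.
\item[2.] If $\alpha<0$, then $\vec q^{\,\star}$ is the only solution of \eqref{PV} on $(0,X)$ such that, as $\xi\to0$,
\begin{equation}\label{refined}
q_j(\xi)=\frac{\sqrt{m_j}\,J_\alpha(\sqrt{r_j\xi})}{1-\kappa\xi^{1+\alpha}}\big(1+\bigO(\xi)\big),\qquad\kappa=\frac1{\Gamma(\alpha+2)^2}\sum_{\ell=1}^km_\ell\Big(\frac{r_\ell}4\Big)^{1+\alpha}.
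\end{equation}
The problem \eqref{PV}, \eqref{PVbc} has a $(k-1)$-parameter family of distinct solutions near $0$, and \eqref{CDformula} fails for every solution of this problem other than $\vec q^{\,\star}$.
\item[3.] If $\alpha=0$ and $s_1=0$, then $\sum_j(q_j^\star)^2\equiv1$. For $k\ge2$, infinitely many solutions of \eqref{PV} on $(0,X)$ coincide with $\vec q^{\,\star}$ near $0$.
\end{itemize}
In particular, for $k\ge2$, \eqref{PVbc} determines the solution near $0$ exactly in the cases listed in part 1.
\end{theorem}

\begin{remark}
In \cite{CD}, \eqref{PVbc} is stated with a relative error $\bigO(\xi)$. For $\alpha<0$ this should read $\bigO(\xi^{1+\alpha})$, by \eqref{refined}, since $\kappa$ is a positive multiple of $\int\sigma\lambda^\alpha d\lambda$ and so $\kappa>0$ for $\vec s\in[0,1]^k$. Note also that the first order problem of Theorem \ref{main} determines $\vec q^{\,\star}$ in all three cases.
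\end{remark}

\subsection*{Outline}
Section \ref{sec:ex} contains examples. In Section \ref{sec:model} we study the linear equations \eqref{sys} and deduce uniqueness. The proof of Theorem \ref{main} is completed in Section \ref{sec:proof}, and Corollary \ref{cor} is proved in Section \ref{sec:PV}. The expansion \eqref{refined} is derived in Section \ref{sec:small} and used in Section \ref{sec:second} to prove Theorem \ref{second}.

\section{Examples and applications}\label{sec:ex}

In each example $\sigma\le1$, so the solution of \eqref{sys}--\eqref{closure} exists on all of $\R^+$.

\subsection{Gap probability on a Borel set}
For $\sigma=\chi_A$, $F_\alpha(x)$ is the probability that $xA$ contains no particle. It vanishes if $\int_A\omega=\infty$, and it is given by \eqref{TWgen} otherwise. The set $A$ may be unbounded or nowhere dense. Likewise, Theorem \ref{main} gives every nonzero gap probability of the process thinned according to a measurable profile.

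\subsection{Inverse power sums}
For $\sigma=1-\exp(-\lambda^{-b})$, we obtain the Laplace transform $F_\alpha(x)=\E_\alpha\exp(-x^b\sum_i\zeta_i^{-b})$. Both conditions on $m$ in Corollary \ref{cor} hold for $b>\frac12$, which is the whole range in which the sum converges. Here $\sigma$ decays only like a power.

\subsection{Moments of the characteristic function}
For $\sigma=1-|1-1/\lambda|^b$, we have $F_\alpha(x)=\E_\alpha\prod_i|1-x/\zeta_i|^b$. This $\sigma$ is unbounded if $b\ne0$, and it is admissible precisely for $-1<b<1+\alpha$.

\section{Model linear problem}\label{sec:model}

We use the variables
\[
t=\sqrt\xi,\quad u=\sqrt\lambda,\quad\gamma=\alpha+\tfrac12,\quad f=\sqrt{ut}\,q,\quad h=\sqrt{ut}\,p,\quad a(t)=\frac{v(t^2)}t,\quad d\mu(u)=\sigma(u^2)\,du.
\]
Then $a$ is integrable at $0$, and \eqref{sys}--\eqref{closure} become
\begin{align}
&\partial_tf=\Big(\frac\gamma t+a\Big)f-uh,\qquad\partial_th=-\Big(\frac\gamma t+a\Big)h+uf,\label{dirac}\\
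&f\sim\phi:=\sqrt{ut}\,J_\alpha(ut),\qquad h\sim\psi:=\sqrt{ut}\,J_{\alpha+1}(ut)\qquad\mbox{as }t\to0,\label{diracbc}\\
&t\,a(t)=\int\partial_u(fh)\,d\mu(u).\label{diraccl}
\end{align}
The pair $(\phi,\psi)$ solves \eqref{dirac} with $a=0$. Let $\rho(z)=|z|/(1+|z|)$. We have $|\phi|\le C\rho(ut)^\gamma$ and $|\psi|\le C\rho(ut)^{\gamma+1}$, and $\omega(z^2)$ is comparable to $\rho(z)^{2\gamma}/z$ for $z>0$. For $c>0$ the ratio $\rho(cz)/\rho(z)$ lies between $1$ and $c$. Since $2\gamma>-1$, this and \eqref{adm} give
\begin{equation}\label{Omega}
\int_0^t\rho(uy)^{2\gamma}dy\le Ct\rho(ut)^{2\gamma},\qquad\Omega(t):=\int\rho(ut)^{2\gamma}d|\mu|(u)\le C(1+t^{2\gamma}).
\end{equation}
In particular $\Omega$ is integrable at $0$, and $t\Omega(t)\to0$ as $t\to0$.

\begin{lemma}\label{linear}
Let $a$ be continuous and integrable on $(0,t_0]$. For each $u>0$, \eqref{dirac}, \eqref{diracbc} has exactly one solution. It is analytic in $u$, and
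\[
|f|\le C\rho(ut)^\gamma,\qquad|h|\le C\rho(ut)^{\gamma+1},\qquad|\partial_u(fh)|\le Ct\rho(ut)^{2\gamma}.
\]
If $(\tilde f,\tilde h)$ corresponds to a second such function $\tilde a$, then
\begin{equation}\label{lip}
|\partial_u(fh-\tilde f\tilde h)|\le Ct\rho(ut)^{2\gamma}\int_0^t|a-\tilde a|.
\end{equation}
The constants depend only on $\alpha$ and the $L^1$ norms of $a$ and $\tilde a$.
\end{lemma}

\begin{proof}
We allow complex $u$ with ${\rm Re}\,u>0$ and $t|{\rm Im}\,u|\le1$. For $\Phi=(f,h)^T$, put
\[
\|\Phi\|_t=|f|\rho(ut)^{-\gamma}+|h|\rho(ut)^{-\gamma-1}.
\]
Let $\Pi(t,y)$ be the propagator of \eqref{dirac} with $a=0$. We claim that
\begin{equation}\label{prop}
\|\Pi(t,y)\Phi\|_t\le C\|\Phi\|_y,\qquad0<y\le t.
\end{equation}
It suffices to treat the cases $|u|y\ge1$ and $|u|t\le1$, and then to compose.

In the first case $\frac12\le\rho\le1$. The vectors $\sqrt z\,(J_\alpha(z),J_{\alpha+1}(z))^T$ and $\sqrt z\,(Y_\alpha(z),Y_{\alpha+1}(z))^T$, with $z=ut$, form a fundamental matrix with constant determinant. This matrix is bounded for $|z|\ge1$, ${\rm Re}\,z>0$, $|{\rm Im}\,z|\le1$, see \cite[Section 10.17]{NIST}, so \eqref{prop} holds.

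In the second case, $\hat f=(ut)^{-\gamma}f$ and $\hat h=(ut)^{-\gamma-1}h$ satisfy $\hat f'=-u^2t\hat h$ and $(t^{2\gamma+1}\hat h)'=t^{2\gamma}\hat f$. Hence
\[
|\hat f(t)|\le|\hat f(y)|+\int_y^t|u|^2s\,|\hat h(s)|\,ds,\qquad|\hat h(t)|\le|\hat h(y)|+\frac1{2\gamma+1}\sup_{[y,t]}|\hat f|,
\]
and Gronwall's inequality gives \eqref{prop}.

Let $\Phi_0=(\phi,\psi)^T$, so that $\|\Phi_0\|_t\le C$. Condition \eqref{diracbc} means that $\|\Phi-\Phi_0\|_t\to0$. Apply variation of constants on $[\epsilon,t]$ and let $\epsilon\to0$, using \eqref{prop}. This shows that \eqref{dirac}, \eqref{diracbc} is equivalent to
\[
\Phi(t)=\Phi_0(t)+\int_0^t\Pi(t,y)\,a(y)\,\sigma_3\Phi(y)\,dy,\qquad\sigma_3={\rm diag}(1,-1),
\]
with $\|\Phi\|_t$ bounded. As $\sigma_3$ preserves the norms, the $n$-th term of the Neumann series is at most $C(C\int_0^t|a|)^n/n!$. So there is a unique solution, it is analytic in $u$, and $\|\Phi\|_t\le C$. Gronwall's inequality gives $\|\Phi-\tilde\Phi\|_t\le C\int_0^t|a-\tilde a|$.

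Finally, for $u>0$ we apply Cauchy's estimate to $fh$ and to $fh-\tilde f\tilde h$ on the circle with centre $u$ and radius $\frac12\min(u,1/t)$. On this circle $\rho$ changes by a bounded factor, and $\rho(ut)\le t\min(u,1/t)$.
\end{proof}

\begin{proposition}\label{unique}
The problem \eqref{sys}--\eqref{closure} has at most one solution on any interval $(0,X)$.
\end{proposition}

\begin{proof}
Take two solutions and let $t_0<\sqrt X$. By \eqref{diraccl} and \eqref{lip}, we have $|a(t)-\tilde a(t)|\le C\Omega(t)\int_0^t|a-\tilde a|$ on $(0,t_0]$. Since $\Omega$ is integrable, Gronwall's inequality gives $a=\tilde a$. Lemma \ref{linear} then gives $f=\tilde f$ and $h=\tilde h$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Construction of the solution}
We work in $\mathcal H=L^2(|\mu|)$, with the bounded bilinear form $\langle e_1,e_2\rangle=\int e_1e_2\,d\mu$. The dependence on $t$ is usually omitted. Let
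\[
K_0(u,w)=\int_0^t\phi(y,u)\phi(y,w)\,dy,\qquad K_1(u,w)=\int_0^t\psi(y,u)\psi(y,w)\,dy,
\]
and $(\K_je)(u)=\langle K_j(u,\cdot),e\rangle$. By \eqref{Omega} and the Cauchy-Schwarz inequality,
\begin{equation}\label{Kbound}
|K_j(u,w)|\le Ct\rho(ut)^{\gamma+j}\rho(wt)^{\gamma+j},\qquad j=0,1.
\end{equation}
The operators $\K_j$ are symmetric for $\langle\cdot,\cdot\rangle$. They are the integrals from $0$ to $t$ of the rank one operators $\phi\langle\phi,\cdot\rangle$ and $\psi\langle\psi,\cdot\rangle$, which are continuous in $t>0$ and have trace norm at most $C\Omega(t)$. Hence $D_j(t)=\det(1-\K_j)$ is $C^1$ for $t>0$ and tends to $1$ as $t\to0$.

By \eqref{kernel}, $K_j(u,w)=2t^2\sqrt{uw}\,K^{\rm Be}_{\alpha+j}(u^2t^2,w^2t^2)$. Expanding the product in $F_{\alpha+j}$ and taking expectations gives the Fredholm series of $D_j$, which converges absolutely by Hadamard's inequality. Thus $F_{\alpha+j}(t^2)=D_j(t)$, and $t_*=\sqrt{x_*}$ is positive. For $t<t_*$ we define
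\[
f=(1-\K_0)^{-1}\phi,\quad h=(1-\K_1)^{-1}\psi,\quad R_0=\langle\phi,f\rangle,\quad R_1=\langle\psi,h\rangle,\quad a=R_0-R_1.
\]
The relations $f=\phi+\K_0f$ and $h=\psi+\K_1h$ define $f$ and $h$ for every $u>0$. Jacobi's formula gives
\begin{equation}\label{jacobi}
\partial_t\log D_j=-R_j.
\end{equation}
From now on $t\le t_0<t_*$, and constants may depend on $t_0$ and $\sigma$. The inverses $(1-\K_j)^{-1}$ are uniformly bounded, so \eqref{Kbound} yields
\begin{equation}\label{fbound}
|R_j|\le C\Omega(t),\qquad|f-\phi|\le Ct\Omega(t)\rho(ut)^\gamma,\qquad|h-\psi|\le Ct\Omega(t)\rho(ut)^{\gamma+1}.
\end{equation}
Therefore $a$ is continuous and integrable at $0$, and \eqref{diracbc} holds. The second formula in \eqref{TWgen} follows from \eqref{jacobi}.

\subsection{The differential equations}
Integrating $\partial_t(\phi(u)\psi(w))=w\phi(u)\phi(w)-u\psi(u)\psi(w)$, and then exchanging $u$ and $w$, we get
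\begin{equation}\label{CDid}
wK_0(u,w)-uK_1(u,w)=\phi(u)\psi(w),\qquad uK_0(u,w)-wK_1(u,w)=\psi(u)\phi(w).
\end{equation}
Assume first that $\mu$ has bounded support. Then multiplication by $u$ is bounded on $\mathcal H$, and $\phi,\psi,f,h$ are $C^1$ functions of $t$ with values in $\mathcal H$. From \eqref{CDid}, and by differentiating the definitions of $f$ and $h$, we obtain
\begin{align*}
&(1-\K_0)(uh)=u\psi-R_1\phi,&&(1-\K_0)\partial_tf=(\gamma/t+R_0)\phi-u\psi,\\
&(1-\K_1)(uf)=u\phi+R_0\psi,&&(1-\K_1)\partial_th=(-\gamma/t+R_1)\psi+u\phi.
\end{align*}
These identities hold for every $u>0$. They show that the difference $e$ of the two sides of either equation in \eqref{dirac} satisfies $e=\K_je$ pointwise. So $e=0$ in $\mathcal H$, and then everywhere. This proves \eqref{dirac}. It follows that
\[
R_0'=\Big(\frac{2\gamma}t+a\Big)R_0-\langle u\psi,f\rangle-\langle u\phi,h\rangle,\qquad R_1'=-\Big(\frac{2\gamma}t+a\Big)R_1+\langle u\psi,f\rangle+\langle u\phi,h\rangle,
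\]
and therefore
\begin{equation}\label{sum}
(R_0+R_1)'=a^2+\frac{2\gamma}t\,a.
\end{equation}

For general $\mu$, replace $\mu$ by its restriction to $(0,n)$. The corresponding operators $\K_j\chi_{(0,n)}$ converge to $\K_j$ in trace norm, uniformly for $t\le t_0$. Hence the corresponding $R_j$, and $f(\cdot,u)$, $h(\cdot,u)$ for each $u$, converge locally uniformly on $(0,t_*)$. Passing to the limit in the integrated equations proves \eqref{dirac} and \eqref{sum} in general.

\subsection{The identity for $a$}
We have $\partial_u\phi=\frac\gamma u\phi-t\psi$ and $\partial_u\psi=-\frac\gamma u\psi+t\phi$. Let $L(u,w)=\int_0^ty\,\psi(y,u)\phi(y,w)\,dy$, which is bounded by $Ct^2\rho(ut)^\gamma\rho(wt)^\gamma$. Then
\begin{equation}\label{duK}
\partial_uK_0(u,w)=\frac\gamma uK_0(u,w)-L(u,w),\qquad\partial_uK_1(u,w)=-\frac\gamma uK_1(u,w)+L(w,u).
\end{equation}
Differentiating $f=\phi+\K_0f$ and $h=\psi+\K_1h$ in $u$ gives
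\[
\partial_uf=\frac\gamma uf-t\psi-\langle L(u,\cdot),f\rangle,\qquad\partial_uh=-\frac\gamma uh+t\phi+\langle L(\cdot,u),h\rangle.
\]
The terms containing $\gamma$ cancel in $\partial_u(fh)$. After integration against $d\mu(u)$, the two absolutely convergent double integrals cancel too, and we are left with $t(R_0-R_1)$. This is \eqref{diraccl}. So we have a solution on $(0,x_*)$, and it is unique on each $(0,X)\subset(0,x_*)$ by Proposition \ref{unique}.

Suppose that $x_*<\infty$ and that a solution exists on a longer interval. By uniqueness, $a$ is then bounded near $t_*$. So is $R_0+R_1$, by \eqref{sum}. Now \eqref{jacobi} gives $D_0(t_*)D_1(t_*)\ne0$, a contradiction. This proves part 1.

\subsection{The formula for $F_\alpha$}
Let $N(\cdot,w)=(1-\K_0)^{-1}K_0(\cdot,w)$, so that
\begin{equation}\label{N}
N(u,w)=K_0(u,w)+\langle K_0(u,\cdot),N(\cdot,w)\rangle,\qquad|N(u,w)|\le Ct\rho(ut)^\gamma\rho(wt)^\gamma.
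\end{equation}
By symmetry, $\langle\phi,N(\cdot,w)\rangle=\langle f,K_0(\cdot,w)\rangle=f(w)-\phi(w)$. Differentiating \eqref{N} in $t$ therefore gives $(1-\K_0)\partial_tN(\cdot,w)=f(w)\phi$, and so
\[
N(u,w)=\int_0^tf(y,u)f(y,w)\,dy.
\]
Put $\eta_n(u)=\eta(u^2/n)$ and
\[
S_n(t)=\int\partial_u\big[u\eta_n(u)N(u,u)\big]\,d\mu(u),\qquad\Lambda_u=\eta_n(u)\Big(u\partial_u+\frac12\Big)+\frac u2\eta_n'(u).
\]
The integrand equals $2\Lambda_uN(u,w)|_{w=u}$. By \eqref{duK} and \eqref{N}, it is bounded by $C_nt\rho(ut)^{2\gamma}$. Inserting \eqref{N} and symmetrizing the double integral, we find
\begin{equation}\label{Sn}
S_n=\int M_n(u,u)\,d\mu(u)+\iint M_n(u,w)N(u,w)\,d\mu(u)\,d\mu(w),\qquad M_n=(\Lambda_u+\Lambda_w)K_0.
\end{equation}
We claim that, with $C$ independent of $n$,
\begin{equation}\label{Mn}
|M_n(u,w)|\le Ct\rho(ut)^\gamma\rho(wt)^\gamma.
\end{equation}
By symmetry we may take $w\le u$. Since $\phi$ depends only on $ut$, we have $(u\partial_u+w\partial_w+1)K_0=t\phi(u)\phi(w)$. Hence
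\[
M_n=\eta_n(u)\,t\phi(u)\phi(w)+\frac{u\eta_n'(u)+w\eta_n'(w)}2K_0+\big(\eta_n(w)-\eta_n(u)\big)\Big(w\partial_w+\frac12\Big)K_0.
\]
The functions $\eta_n$ and $u\eta_n'$ are uniformly bounded, so only the term containing $w\partial_wK_0$ needs an argument. The same bounds give $|\eta_n(w)-\eta_n(u)|\le C(u^2-w^2)/u^2$. By \eqref{CDid}, $(u^2-w^2)K_0=u\psi(u)\phi(w)-w\phi(u)\psi(w)$. Applying $w\partial_w$ yields
\[
(u^2-w^2)\,w\partial_wK_0=2w^2K_0+u\psi(u)\big(\gamma\phi(w)-wt\psi(w)\big)-w\phi(u)\big((1-\gamma)\psi(w)+wt\phi(w)\big).
\]
As $|\psi(u)|\le C\min(1,ut)\rho(ut)^\gamma$, each term on the right is at most $Cu^2t\rho(ut)^\gamma\rho(wt)^\gamma$. This proves \eqref{Mn}.

For fixed $u,w$ and large $n$, we have $M_n=t\phi(u)\phi(w)$. By \eqref{Sn}, \eqref{Mn} and dominated convergence,
\[
|S_n(t)|\le Ct\Omega(t),\qquad S_n(t)\to t\langle\phi,\phi\rangle+t\langle\phi,f-\phi\rangle=tR_0(t).
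\]
Using \eqref{jacobi}, dominated convergence once more, and Fubini's theorem for fixed $n$, we obtain
\[
\log D_0(t)=-\lim_{n\to\infty}\int_0^tS_n(y)\frac{dy}y=-\lim_{n\to\infty}\int\partial_u\Big[\eta_n(u)\,u\int_0^t\log\Big(\frac ty\Big)f^2(y,u)\,dy\Big]d\mu(u).
\]
In the original variables this is the first formula in \eqref{TWgen}, and part 2 is proved.

\subsection{Global existence for real $\sigma$}
The Hankel transform $(\mathcal Jg)(u)=\int_0^\infty\phi(y,u)g(y)\,dy$ is a unitary involution of $L^2(\R^+)$. The operator $\K_0$ is the product of the Hilbert-Schmidt maps $\mathcal J:L^2(0,t)\to\mathcal H$ and $e\mapsto\langle\phi(y,\cdot),e\rangle$. Exchanging the factors gives $D_0(t)=\det(1-\mathcal G_t)$, where $\mathcal G_t$ is self-adjoint on $L^2(0,t)$ and
\begin{equation}\label{form}
\big((1-\mathcal G_t)g,g\big)=\int_0^\infty\big(1-\sigma(u^2)\big)|\mathcal Jg(u)|^2\,du.
\end{equation}
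Suppose $\sigma\le1$. By \eqref{adm}, $\sigma<1$ on a set of positive measure, and $\mathcal Jg$ is analytic on $\R^+$. So \eqref{form} is positive for $g\ne0$, and $D_0(t)\ne0$. The same argument applies to $D_1$.

Suppose instead that $\sigma>1$ on a set of positive measure. Choose $e\in C_c^\infty(\R^+)$ with $\int(1-\sigma(u^2))|e|^2du<0$, and let $g=\mathcal Je$. Repeated integration by parts with Bessel's equation shows that $g$ decays faster than every power. For $g_t=g\chi_{(0,t)}$ we have
\[
|\mathcal Jg_t(u)-e(u)|\le C\rho(u)^\gamma\int_t^\infty(1+y^\gamma)|g(y)|\,dy,
\]
so \eqref{form} is negative at $g_t$ for large $t$. Viewed on $L^2(\R^+)$, $\mathcal G_t$ is norm continuous in $t$ and tends to $0$ as $t\to0$. Its largest eigenvalue therefore equals $1$ for some $t$, and $x_*<\infty$. This finishes the proof of Theorem \ref{main}. \qed

\section{The second order equations}\label{sec:PV}

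With $P=\sqrt{\lambda\xi}\,p$, the equations \eqref{sys} read
\begin{equation}\label{FO}
2\theta q=(\alpha+v)q-P,\qquad2\theta P=-(\alpha+v)P+\lambda\xi q.
\end{equation}
Let $v$ be $C^1$, and set $4W=(\alpha+v)^2+2\theta v$ and $B=1-\int q^2dm$. Assume the first equation in \eqref{FO}. Direct substitution gives three facts.
\begin{itemize}
\item[(a)] The second equation in \eqref{FO} is equivalent to $\theta^2q=(W-\lambda\xi/4)q$.
\item[(b)] We have $\int qP\,dm=(\alpha+v)(1-B)+\theta B$. So $v=\int qP\,dm$ is equivalent to
\begin{equation}\label{Beq}
\theta B=(\alpha+v)B-\alpha.
\end{equation}
\item[(c)] Equation \eqref{Beq} implies $\alpha^2+2B\theta^2B-(\theta B)^2=4B^2W$.
\end{itemize}
Thus \eqref{FO} together with $v=\int qP\,dm$ implies \eqref{nonlocal}. Conversely, take a solution of \eqref{nonlocal} with $B\ne0$. Define $v$ by \eqref{Beq} and $P$ by the first equation in \eqref{FO}. Then \eqref{FO} holds and $v=\int qP\,dm$. In both directions we only need to be able to differentiate under the integral sign.

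\begin{proof}[Proof of Corollary \ref{cor}]
The integral $\int_0^r\omega$ is comparable to $r\omega(r)$. By Fubini's theorem, $\sigma$ is admissible, and $\int\sigma H'd\lambda=\int H\,dm$ whenever $H(0)=0$ and $|H'|\le C\omega$. By Section \ref{sec:proof} and Lemma \ref{linear}, this applies to the function in \eqref{closure} and to the truncated functions in \eqref{TWgen}. Lemma \ref{linear} also gives
\begin{equation}\label{qp}
|q|^2+|p|^2\le C\omega(\lambda\xi)\le C(\xi^\alpha+\xi^{-1/2})\,\omega(\lambda).
\end{equation}
So we may remove the truncation by dominated convergence, which proves \eqref{TWm}. Moreover $v$ is $C^1$, with $2\theta v=\int\lambda\xi(q^2-p^2)\,dm$. Under the additional condition on $m$, \eqref{qp} shows that $B$ is $C^2$, and \eqref{nonlocal} follows from (a)--(c). Since $v$ and $\theta v$ are bounded near $0$, \eqref{envelope} follows from \eqref{FO} and (a).

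Now let $\alpha>0$, and let $q$ be any solution of \eqref{nonlocal} with the stated properties. By \eqref{envelope}, we may differentiate $B$ twice under the integral, and
\[
|1-B|+|\theta B|\le C\int\min\big((\lambda\xi)^\alpha,1\big)\,d|m|=\bigO(\xi^\delta),\qquad\delta=\min(\alpha,\tfrac12).
\]
So the converse construction applies near $0$, and gives $v=\bigO(\xi^\delta)$ and $P=\bigO(\xi^{\alpha/2})$ for each $\lambda$. With $E=\xi^{\alpha/2}\exp\int_0^\xi\frac{v(y)}{2y}dy$, the second equation in \eqref{FO} gives $EP=\frac\lambda2\int_0^\xi Eq\,dy$. Hence $p\sim J_{\alpha+1}(\sqrt{\lambda\xi})$. We have found a solution of \eqref{sys}--\eqref{closure}, and Proposition \ref{unique} concludes the proof.
\end{proof}

\section{Small $x$ asymptotics}\label{sec:small}

We show that $\vec q^{\,\star}$ satisfies \eqref{refined}. Let $\sigma$ be as in \eqref{step}. Uniformly for bounded $u$ and $w$, as $t\to0$,
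\[
\phi(u)=\frac{(ut)^\gamma}{2^\alpha\Gamma(\alpha+1)}\big(1+\bigO(t^2)\big),\qquad K_0(u,w)=\frac{t\,\phi(u)\phi(w)}{2\gamma+1}\big(1+\bigO(t^2)\big).
\]
Inserting this in $f=\phi+\K_0f$ and using \eqref{fbound}, we get
\[
f=\phi\cdot\big(Z+\bigO(t^2)\big),\qquad Z=1+\frac{tR_0}{2\gamma+1}.
\]
We pair this with $\phi$. Since $\int u^{2\gamma}d\mu=\sum_jm_jr_j^{1+\alpha}/(2\gamma+1)$, we have $t\langle\phi,\phi\rangle/(2\gamma+1)=\kappa t^{2\gamma+1}+\bigO(t^2)$. Hence $Z=1+\kappa t^{2\gamma+1}Z+\bigO(t^2)$, that is, $Z=(1-\kappa\xi^{1+\alpha})^{-1}+\bigO(\xi)$. This gives \eqref{refined}.

\section{Proof of Theorem \ref{second}}\label{sec:second}

Absorbing $\sqrt{m_j}$ into the unknowns, the first order system of Section \ref{sec:PV} becomes
\begin{equation}\label{FOk}
2\theta q_j=(\alpha+v)q_j-P_j,\qquad2\theta P_j=-(\alpha+v)P_j+r_j\xi q_j,\qquad v=\sum_{j=1}^kq_jP_j.
\end{equation}
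It implies \eqref{PV}, and every solution of \eqref{PV} arises from it where $B\ne0$. For $\alpha=0$, \eqref{Beq} and $1-\sum_jm_j=s_1$ show that the function $B$ associated with $\vec q^{\,\star}$ is
\begin{equation}\label{Bstar}
B^\star(\xi)=s_1\exp\int_0^\xi\frac{v(y)}y\,dy.
\end{equation}

\subsection{Removing the singularity at $B=0$}
Let $T=\sum_jr_jq_j^2$ and $\tilde T=\sum_jP_j^2$. From \eqref{FOk} we obtain
\[
2\theta v=\xi T-\tilde T,\qquad\theta(\xi T+\tilde T)=\xi T+\theta\big[(\alpha+v)^2\big].
\]
Since $4W=(\alpha+v)^2+\xi T-\tilde T$, it follows that
\begin{equation}\label{Weq}
4\theta W=2\theta(\xi T)-\xi T.
\end{equation}
Let $\vec q$ solve \eqref{PV}, \eqref{PVbc} on $(0,X)$, and assume that $\alpha\ne0$ or $s_1\ne0$.

If $\alpha\ne0$, put $X'=X$. At a zero of $B$ some $q_j$ is nonzero, and \eqref{PV} gives $(\theta B)^2=\alpha^2$. So the zeros of $B$ are isolated, and $W=\theta^2q_j/q_j+r_j\xi/4$ extends continuously across them. If $\alpha=0$, then $B\to s_1\ne0$ as $\xi\to0$, and we let $(0,X')$ be the largest such subinterval of $(0,X)$ on which $B\ne0$.

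In both cases \eqref{Weq} integrates on $(0,X')$ to $W=W_0+\frac\xi2T-\frac14\int_0^\xi T$, with a single constant $W_0$. As $T=\bigO(\xi^\alpha)$, we have $W\to W_0$ at $0$. The function $g=\xi^{-\alpha/2}q_1$ has a nonzero limit at $0$, and
\[
\theta^2g+\alpha\theta g=\big(W_0-\alpha^2/4+o(1)\big)g.
\]
Integrate this against $\varphi(\xi/\epsilon)\,d\xi/\xi$, where $0\le\varphi\in C_c^\infty(\R^+)$ and $\varphi\not\equiv0$. After integration by parts, the left side tends to $0$ as $\epsilon\to0$. Thus $W_0=\alpha^2/4$, and on $(0,X')$
\begin{equation}\label{reduced}
\theta^2q_j-\frac{\alpha^2}4q_j=\Big(\frac\xi2T-\frac14\int_0^\xi T-\frac{r_j\xi}4\Big)q_j.
\end{equation}
This is a regular system of ordinary differential equations for $(\vec q,\theta\vec q,\int_0^\xi T)$ on $\xi>0$. The vector $\vec q^{\,\star}$ satisfies it on $(0,X)$. Consequently, if $\vec q=\vec q^{\,\star}$ near $0$, then $\vec q=\vec q^{\,\star}$ on $(0,X')$, and $X'=X$ by \eqref{Bstar}.

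\subsection{Uniqueness near $0$}
Assume \eqref{PVbc} in the cases of part 1, and \eqref{refined} if $\alpha<0$. Then $d=\vec q-\vec q^{\,\star}$ is $o(\xi^{|\alpha|/2})$. For $\alpha<0$, this is because $1+\alpha/2>|\alpha|/2$. Put
\[
E(\xi)=\sup_{0<y\le\xi}y^{-|\alpha|/2}|d(y)|,\qquad\delta=\min(1,1+\alpha).
\]
We have $|T-T^\star|\le C\xi^{(\alpha+|\alpha|)/2}E(\xi)$, where $T^\star$ corresponds to $\vec q^{\,\star}$. Subtracting the two versions of \eqref{reduced} gives
\[
\theta^2d-\frac{\alpha^2}4d=e,\qquad|e(\xi)|\le C\xi^{\delta+|\alpha|/2}E(\xi).
\]
No nonzero solution of the homogeneous equation is $o(\xi^{|\alpha|/2})$. Hence
\[
d(\xi)=\int_0^\xi G\Big(\frac\xi y\Big)e(y)\frac{dy}y,\qquad G(z)=\frac2\alpha\sinh\Big(\frac\alpha2\log z\Big),
\]
with $G(z)=\log z$ if $\alpha=0$. For $z\ge1$ we have $0\le G(z)\le z^{|\alpha|/2}\log z$. Therefore $E(\xi)\le C\xi^\delta E(\xi)$, and $d=0$ near $0$. Together with Section \ref{sec:small}, this proves part 1 and the first assertion of part 2.

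\subsection{The other solutions for $\alpha<0$}
Let $c_j=\sqrt{m_j}\,(r_j/4)^{\alpha/2}/\Gamma(\alpha+1)$, and take any $\vec b\in\C^k$ with $\sum_jc_jb_j=0$. These vectors form a space of dimension $k-1$. We look for $q_j=\xi^{\alpha/2}g_j$ and $P_j=\xi^{-\alpha/2}z_j$, where
\begin{align*}
&g_j=c_j+\int_0^\xi\big(vg_j-y^{-\alpha}z_j\big)\frac{dy}{2y},\qquad z_j=b_j+\int_0^\xi\big(r_jy^{1+\alpha}g_j-vz_j\big)\frac{dy}{2y},\\
&v=\int_0^\xi\sum_{j=1}^k\big(r_jy^{1+\alpha}g_j^2-y^{-\alpha}z_j^2\big)\frac{dy}{2y}.
\end{align*}
Let $\delta'=\min(-\alpha,1+\alpha)>0$. On bounded subsets of $C([0,\epsilon];\C^{2k})$, the last formula defines $v(\xi)$ as a function of $(\vec g,\vec z)$ whose size and Lipschitz constant are $\bigO(\xi^{\delta'})$. For small $\epsilon$, the first two formulas then define a contraction of the unit ball around $(\vec c,\vec b)$.

At the fixed point, $v-\sum_jg_jz_j$ has zero derivative and vanishes at $0$. So \eqref{FOk} holds, and $\vec q$ solves \eqref{PV}, \eqref{PVbc}. By \eqref{Beq}, $B$ vanishes on no interval. Hence $\vec q$ determines $v$, then $\vec P$, and then $\vec b$. Different vectors $\vec b$ thus give different solutions near $0$.

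Next, let $\vec q$ be any solution of \eqref{PV}, \eqref{PVbc} for which \eqref{CDformula} holds near $0$. Applying $\theta^2$ to the logarithm of \eqref{CDformula} gives $T=T^\star$. By \eqref{reduced}, $q_j$ and $q_j^\star$ solve the same linear equation $\theta^2q=(W-r_j\xi/4)q$. Their Wronskian is constant, so $\theta(q_j/q_j^\star)=\bigO(\xi^{-\alpha})$. Therefore $\Delta_j=q_j^2-(q_j^\star)^2$ is bounded near $0$. The linear equation also implies
\[
\big(\theta^3-4W\theta-2(\theta W)\big)\Delta_j=-r_j\xi\big(\theta+\tfrac12\big)\Delta_j.
\]
So if $\sum_jr_j^n\Delta_j=0$, then $\sum_jr_j^{n+1}\Delta_j$ is a multiple of $\xi^{-1/2}$. Being bounded, it vanishes. Starting from $\sum_jr_j\Delta_j=T-T^\star=0$, we obtain $\sum_jr_j^n\Delta_j=0$ for all $n\ge1$. The $r_j$ are distinct and nonzero, so every $\Delta_j$ vanishes. By \eqref{PVbc}, $\vec q=\vec q^{\,\star}$ near $0$, and hence on the whole common interval. This completes part 2.

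\subsection{The case $\alpha=0$, $s_1=0$}
By \eqref{Bstar}, $B^\star\equiv0$. For $\alpha=0$, both sides of \eqref{PV} vanish for any $\vec q$ with $B\equiv0$. If $k\ge2$, we may therefore rotate $(q_1^\star,q_2^\star)$ by an arbitrary smooth angle depending on $\xi$, and we obtain another solution. Taking angles with compact support in $(0,X)$ gives infinitely many solutions equal to $\vec q^{\,\star}$ near $0$. Angles which vanish at $0$, but not near it, give solutions of \eqref{PV}, \eqref{PVbc} that differ from $\vec q^{\,\star}$ arbitrarily close to $0$. This proves part 3 and the last assertion of Theorem \ref{second}. \qed

\begin{thebibliography}{99}
\bibitem{BCL} E. Blackstone, C. Charlier and J. Lenells, The Bessel kernel determinant on large intervals and Birkhoff's ergodic theorem, arXiv:2101.09216.
\bibitem{Charlier} C. Charlier, Exponential moments and piecewise thinning for the Bessel point process, arXiv:1812.02188.
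\bibitem{CD} C. Charlier and A. Doeraene, The generating function for the Bessel point process and a system of coupled Painlev\'e V equations, arXiv:1709.07365.
\bibitem{CT} T. Claeys and S. Tarricone, On the integrable structure of deformed sine kernel determinants, arXiv:2309.03803.
\bibitem{Denisov} S.A. Denisov, Continuous analogs of polynomials orthogonal on the unit circle. Krein systems, arXiv:0908.4049.
\bibitem{Dyson} F.J. Dyson, Fredholm determinants and inverse scattering problems, \emph{Comm. Math. Phys.} \textbf{47} (1976), 171--183.
\bibitem{IIKS} A.R. Its, A.G. Izergin, V.E. Korepin and N.A. Slavnov, Differential equations for quantum correlation functions, \emph{Internat. J. Modern Phys. B} \textbf{4} (1990), 1003--1037.
\bibitem{MSZ} L. Molag, G.L.F. Silva and L. Zhang, Conditional thinning and multiplicative statistics of Laguerre-type orthogonal polynomial ensembles, arXiv:2602.18113.
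\bibitem{NIST} F.W.J. Olver, D.W. Lozier, R.F. Boisvert and C.W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{Ruzza} G. Ruzza, Bessel kernel determinants and integrable equations, arXiv:2401.11213.
\bibitem{TW} C.A. Tracy and H. Widom, Level spacing distributions and the Bessel kernel, \emph{Comm. Math. Phys.} \textbf{161} (1994), 289--309.
\end{thebibliography}

\end{document}
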